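\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qpb}{\overline{\Q}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Fil}{Fil}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Elliptic units and Hecke characters of sign $-1$]
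{Elliptic units and the Bloch--Kato conjecture for Hecke characters of sign $-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
\noindent{\bf R\'esum\'e :}
Le th\'eor\`eme de Bella\"iche et Chenevier sur le groupe de Selmer d'un
caract\`ere de Hecke de signe $-1$ est d\'eduit ici de la loi de r\'eciprocit\'e
de Coates et Wiles et d'un calcul \'el\'ementaire de moyenne de valeurs centrales.

\smallskip
\noindent{\bf Abstract :}
We deduce the theorem of Bella\"iche and Chenevier on the Selmer group of a Hecke
character of sign $-1$ from the reciprocity law of Coates and Wiles and an
elementary computation of a mean of central values.
\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of the main theorem}

Let $E$ be an imaginary quadratic field and $V$ a geometric $p$-adic
representation of its Galois group. The Selmer group $H^1_f(E,V)$ of \cite{BK}
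consists of the classes in $H^1(E,V)$ which are unramified at the places not
dividing $p$ and crystalline at those dividing $p$. When the conjugate of $V$ is
isomorphic to $V^*(1)$, the expected functional equation relates $L(V,s)$ to
$L(V,-s)$. If its sign is $-1$, then $L(V,0)=0$, and the conjecture of Bloch and
Kato predicts that $H^1_f(E,V)\neq 0$. We give a short proof of the following
case.

\begin{thm}\label{main}
Let $\chi$ be an algebraic Hecke character of $E$ such that $\chi(x\bar x)=|x|$
for every idele $x$, with infinity type $z\mapsto z^a\bar z^{1-a}$, $a\geq 1$.
Let $p$ be a prime which splits in $E$, and $\chi_p$ a $p$-adic realisation of
$\chi$ over a finite extension $K$ of $\Q_p$. If the sign $\eps(\chi)$ of the
functional equation of $\chi$ is $-1$, then
$$\dim_K H^1_f(E,\chi_p)\geq 1 .$$
\end{thm}

For $a\geq 2$ and $\chi$ unramified at $p$, this is the main theorem of
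Bella\"iche and Chenevier \cite[Th\'eor\`eme 1.1]{BC}. There the condition on
$\chi$ is written $\chi^\bot=\chi(-1)$, and the sign is written $\epsilon(\chi,0)$.

\subsection{The method}

\subsubsection{}
Three approaches precede ours. The proof in \cite{BC} deforms a non-tempered
automorphic representation of $\mathrm{U}(3)$ and studies the resulting family of
three-dimensional Galois representations. As is noted there, the theorem also
follows from Rubin's main conjecture \cite{Ru}. A statement valid for every $p$,
which rests on \cite{JK} and on Kato's explicit reciprocity law, is
\cite[Theorem 3.1]{BT}.

The third approach is the oldest, and ours descends from it. For CM elliptic
curves over $\Q$, Greenberg \cite{Gr} obtained Selmer classes from the sign $-1$
before the main conjecture was proved, by moving in the anticyclotomic direction.
Agboola and Howard \cite{AH1}, and Arnold \cite{Ar} in higher weight, then
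described the anticyclotomic Selmer module precisely. This line of work uses
Katz's two-variable $p$-adic $L$-function, Yager's theorem relating it to
elliptic units, and Greenberg's non-vanishing theorems; \cite{AH1} and \cite{Ar}
also use Euler systems.

The proof below uses no automorphic Galois representation, main conjecture, Euler
system argument, $p$-adic $L$-function or global duality theorem, and it quotes
no non-vanishing theorem other than Dirichlet's. Besides class field theory, the
functional equation of Hecke $L$-functions and standard local Galois cohomology,
it has one input. This is the classical reciprocity law of Coates and Wiles
(Theorem~\ref{CW}), some form of which is also needed in the second and third
approaches. That law gives no lower bound for a Selmer group: when the $L$-value
vanishes, it says that a certain class is locally trivial, and this class may
well be zero.

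\subsubsection{}
Write $p=v_1v_2$. With a suitable numbering, what we need is a non-zero class in
$H^1(E,\chi_p)$ which is trivial at $v_2$. We place $\chi_p$ in its anticyclotomic
family $\bchi$, with coefficients in $\OO_K[[T]]$. Elliptic units give a class
$z\in H^1(E,\bchi)$. The family contains infinitely many Hecke characters of type
$(1,0)$, all of sign $-1$, and infinitely many of type $(0,1)$, all of sign $+1$.

At the first kind of point the central value vanishes, so $z$ is trivial at $v_2$
by the reciprocity law. At the second kind, a non-zero central value shows that
$z$ is non-trivial at $v_1$, hence non-zero. From these two facts we get a
non-zero cocycle which vanishes on the decomposition group at $v_2$. We divide it
by the largest possible power of $T$ and set $T=0$.

The use of the two opposite signs is Greenberg's idea, and the division by a power
of $T$ is a standard device. The closest model for our way of combining signs and
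reciprocity is \cite[Proposition 3.1]{AH2}, which concerns elliptic curves at
inert primes and quotes Rohrlich's non-vanishing theorem.

\subsubsection{}
It remains to find non-zero central values. Like Rohrlich \cite{Ro}, whose theorem
Jia \cite{Ji} has extended to arbitrary class number, we average over twists of
large conductor, and we find the same main term. Those papers prove much more than
we need, and they bound the error term by Ridout's $p$-adic form of Roth's
theorem. Our main simplification is to remove this Diophantine input. After summing
over the rational multiples of each ideal, it is enough to observe that two
numbers $\beta/\bar\beta$ which are close $p$-adically are far apart on the unit
circle (Lemma~\ref{count}).

\subsection{Generalisations}

The argument treats $a=1$ and characters ramified at $p$ at no extra cost. It
needs no special care when $p=2$ or when $p$ divides the class number. It does use
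the splitting of $p$; for inert primes, the method of \cite{BC} has been extended
by Hernandez \cite{He}. It also uses the sign, and so, unlike the main conjecture,
it says nothing about zeros of even order. Finally, \cite{BC} remark after their
theorem that the reductions of their extension occur in the \'etale cohomology of
algebraic varieties; we do not discuss this complement.

\subsection{Plan of the article}

Section~\ref{notations} fixes the normalisations and describes the local
conditions. Section~\ref{units} recalls elliptic units and the reciprocity law.
Section~\ref{deformation} constructs the family and computes its signs, and
Section~\ref{mean} finds the non-zero central values. The theorem is proved in
Section~\ref{extension}.

\section{Notation and conventions}\label{notations}

\subsection{Fields and Galois groups}

We view $E$ inside $\C$. We write $G_E$ for its absolute Galois group, $d_E$ for
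its discriminant, $h$ for its class number and $\eta$ for the quadratic character
of $E/\Q$. For a finite place $w$, $D_w\subset G_E$ is a decomposition group, and
$\res_w$ is restriction to $D_w$. All cohomology is continuous. The reciprocity
map sends uniformisers to geometric Frobenius elements.

Fix an isomorphism $\iota:\C\to\Qpb$ which gives rise to the realisation $\chi_p$.
Let $v_1$ be the place of $E$ defined by $\iota$, and $v_2$ its conjugate. The
components of an idele $x$ at these places are denoted $x_1,x_2\in\Q_p^*$. For
$\beta\in E^*$ they are $\iota(\beta)$ and $\iota(\bar\beta)$.

\subsection{Hecke characters}

A character $\xi:\A_E^*/E^*\to\C^*$ has \emph{type} $(r_1,r_2)\in\Z^2$ if
$\xi_\infty(z)=z^{r_1}\bar z^{r_2}$. Its $p$-adic realisation $\xi_p$ is the
character of $G_E$ given on finite ideles by
$$\xi_p(x)=\iota(\xi(x))\,x_1^{r_1}x_2^{r_2}.$$
Thus the idele norm $|\cdot|$ has type $(1,1)$, and its realisation is the
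cyclotomic character $\omega$. We also regard $\xi$ as a function on the ideals
prime to its conductor, and put $L(\xi,s)=\sum\xi(\fa)\N\fa^{-s}$, without gamma
factor.

\subsection{Self-dual characters}\label{selfdual}

An algebraic Hecke character $\xi$ will be called \emph{self-dual} if
$\xi(x\bar x)=|x|$ for all $x$. Then $r_1+r_2=1$, and $\xi^u=\xi|\cdot|^{-1/2}$ is
unitary. The restriction of $\xi^u$ to $\A_\Q^*$ is trivial on norms and is odd at
infinity, so it equals $\eta$. Consequently every ramified prime of $E$ divides
the conductor of $\xi$, and
\begin{equation}\label{values}
|\xi(\fa)|=\N\fa^{-1/2},\qquad \xi(m\OO_E)=\eta(m)/m
\end{equation}
for ideals $\fa$ and integers $m\geq1$ prime to the conductor. The completed
$L$-function is entire, and $s\mapsto -s$ multiplies it by a sign $\eps(\xi)$. If
$\eps(\xi)=-1$, then $L(\xi,0)=0$.

\subsection{Local conditions}

We write $\exp$ for the exponential map of \cite[\S3]{BK} and $\exp^*$ for the
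dual exponential.

\begin{lem}\label{local}
Let $\xi$ be self-dual of type $(r_1,r_2)$.
\begin{itemize}
\item[i)] If $w\nmid p$, then $H^1(D_w,\xi_p)=0$.
\item[ii)] If $r_i\geq 1$, every class in $H^1(D_{v_i},\xi_p)$ is crystalline.
\item[iii)] If $r_i\leq 0$, then $\exp^*$ is injective on $H^1(D_{v_i},\xi_p)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $w$ be a finite place and $V$ the restriction of $\xi_p$ to $D_w$. The
character $\xi_w$ has absolute value $|\cdot|_w^{1/2}$, so $V$ is neither $1$ nor
$\omega$. By local duality and the Euler characteristic formula, $H^1(D_w,V)$ has
dimension $0$ if $w\nmid p$, and $1$ if $w=v_i$. This gives i).

Let $w=v_i$. Then $V$ is de Rham. Either $D_{\rm cris}(V)=0$, or $\xi_w$ is
unramified and $\varphi$ acts on $D_{\rm cris}(V)$ by $\iota(\xi_w(p))\neq1$. Hence
$D_{\rm cris}(V)^{\varphi=1}=0$, and
$$\exp:D_{\rm dR}(V)/\Fil^0\longrightarrow H^1(D_w,V)$$
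is injective. Its image consists of crystalline classes. If $r_i\geq1$, its source
is a line, so it is bijective, which gives ii). If $r_i\leq0$, the same applies to
$V^*(1)$, which comes from the self-dual character $\xi^{-1}|\cdot|$. As $\exp^*$
is the transpose of the exponential of $V^*(1)$, we get iii).
\end{proof}

\section{Review of elliptic units}\label{units}

\subsection{The classes $z(\theta)$}\label{classes}

Choose a non-zero ideal $\ff$, divisible by the conductor of $\chi$, such that
$\OO_E^*$ injects into $(\OO_E/\ff)^*$. Choose also an ideal $\fg\neq\OO_E$ prime
to $6p\ff$. Let $F_n$ be the ray class field modulo $p^n\ff$, and
$\GG=\varprojlim\Gal(F_n/E)$. The characters $\chi_p$ and $\omega$ factor through
$\GG$.

For $n\geq 1$, let $u_n\in F_n^*$ be the elliptic unit denoted ${}_\fg z_{p^n\ff}$
in \cite[15.5]{Ka}. It is obtained by evaluating at $1\in\C/p^n\ff$ a canonical
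elliptic function whose divisor is supported on the $\fg$-torsion. The norm of
$u_{n+1}$ to $F_n$ is $u_n$. By Kummer theory and Shapiro's lemma, the $u_n$
define an element of
$$\varprojlim H^1(F_n,\Z_p(1))=H^1(E,\Z_p[[\GG]](1)),$$
where $g\in G_E$ acts on $\Z_p[[\GG]](1)$ as multiplication by $\omega(g)[g]^{-1}$.

Let $R$ be $\OO_K[[T]]$ or the ring of integers of a finite extension of $\Q_p$,
and let $\theta:\GG\to R^*$ be a continuous character. The ring homomorphism
$[g]\mapsto\omega(g)\theta(g)^{-1}$ is a map of $G_E$-modules
$\Z_p[[\GG]](1)\to R(\theta)$. It sends the above element to a class
$$z(\theta)\in H^1(E,R(\theta)).$$
By construction, a continuous ring homomorphism $f:R\to R'$ sends $z(\theta)$ to
$z(f\circ\theta)$. When $R$ is a ring of integers, we will always view $z(\theta)$
as a class with coefficients in the fraction field.

\subsection{The reciprocity law}

The next theorem is due in substance to Coates and Wiles \cite{CW} and to Wiles
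\cite{Wi}. We quote it from Kato \cite[Proposition 15.9]{Ka}, taking $r=1$ and the
trivial extension of $E$; see also \cite[\S3]{BF}. In that form it holds for every
$E$, $p$ and $\iota$.

\begin{thm}\label{CW}
Let $\psi$ be a Hecke character of type $(-1,0)$ whose conductor divides $p^n\ff$
for some $n$, and let $\xi=\psi|\cdot|$. Then
$$\exp^*\big(\res_{v_1}z(\xi_p)\big)=
\iota\left((\N\fg-\psi(\fg))\,\frac{L_{p\ff}(\bar\psi,1)}{\Omega}\right)\delta .$$
Here $\Omega\in\C^*$ is a period of $\psi$, $\delta$ is a basis of the line
$D_{\rm dR}(\xi_p|_{D_{v_1}})$, and $L_{p\ff}$ is the $L$-function with the Euler
factors at the primes dividing $p\ff$ removed.
\end{thm}

Kato divides the system $(u_n)$ by $\N\fg-\sigma_\fg$, where $\sigma_\fg$ is the
Artin symbol of $\fg$, and this accounts for our first factor. Note also that
replacing $\ff$ by $p^n\ff$ only shifts the indices of that system. We use nothing
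but the following consequence.

\begin{cor}\label{rec}
Let $\xi$ be self-dual, with conductor dividing $p^n\ff$ for some $n$.
\begin{itemize}
\item[i)] If $\xi$ has type $(0,1)$, then $\res_{v_1}z(\xi_p)=0$ if and only if
$L(\xi,0)=0$.
\item[ii)] If $\xi$ has type $(1,0)$, then $\res_{v_2}z(\xi_p)=0$ if and only if
$L(\xi,0)=0$.
\end{itemize}
\end{cor}

\begin{proof}
In case i), put $\psi=\xi|\cdot|^{-1}$. Since $|\psi(\fa)|=\N\fa^{1/2}$, neither
$\N\fg-\psi(\fg)$ nor any of the removed Euler factors vanishes. Moreover
$L(\bar\psi,1)$ is the complex conjugate of $L(\xi,0)$. We conclude by
Theorem~\ref{CW} and Lemma~\ref{local}~iii).

In case ii), replace $\iota$ by its composite with complex conjugation, and $\xi$
by the character $x\mapsto\overline{\xi(x)}$, which is self-dual of type $(0,1)$.
This exchanges $v_1$ and $v_2$ and conjugates $L(\xi,0)$. It does not change the
Galois character $\xi_p$, nor therefore the class $z(\xi_p)$. So ii) follows
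from~i).
\end{proof}

\section{$p$-adic deformation of $\chi$}\label{deformation}

\subsection{The anticyclotomic logarithm}

Let $U=\C^*\times\prod_w\OO_{E_w}^*\subset\A_E^*$. The homomorphism $U\to\Q_p$,
$x\mapsto\log(x_1/x_2)$, kills the finite group $U\cap E^*$, and $E^*U$ has index
$h$ in $\A_E^*$. It therefore extends uniquely to a continuous homomorphism
$$\lambda:\A_E^*/E^*\longrightarrow\Q_p,$$
which we also view as a homomorphism on $G_E$. It is unramified outside $p$, so it
factors through $\GG$. It vanishes on $\A_\Q^*=\Q^*\R_{>0}\widehat\Z^*$. Its image
is compact and non-zero, hence equal to $\gamma\Z_p$ for some $\gamma\in\Q_p^*$.
Regarding $\lambda$ as a function on ideals prime to $p$, we have
\begin{equation}\label{principal}
\lambda(\beta\OO_E)=-\log\iota(\beta/\bar\beta)
\end{equation}
for $\beta\in E^*$ prime to $p$.

\subsection{The family}\label{family}

\subsubsection{}
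Let $\Lambda=\OO_K[[T]]$, and define $\bchi:\GG\to\Lambda^*$ by
$$\bchi(g)=\chi_p(g)\,(1+T)^{\lambda(g)/\gamma}.$$
Let $\rho:\gamma\Z_p\to\Qpb^*$ be a continuous character. By \emph{evaluation at
$\rho$} we mean the substitution $T=\rho(\gamma)-1$. It sends $\bchi$ to
$\chi_p\cdot(\rho\circ\lambda)$. By the Weierstrass preparation theorem, a non-zero
element of $\Lambda$ vanishes at only finitely many~$\rho$.

\subsubsection{}
Say that $\rho$ has \emph{weight} $j\in\Z$ if $\rho(\log y)=y^j$ for all
$y\in\Z_p^*$ close to $1$. A character of an open subgroup of $\gamma\Z_p$ extends
to the whole group, so such a $\rho$ exists. Multiplying it by the characters of
finite order, we get infinitely many of weight $j$. For each of them put
$$\tilde\rho(x)=\iota^{-1}\Big(\rho(\lambda(x))\,(x_1/x_2)^{-j}\Big)\,
(x_\infty/\bar x_\infty)^j .$$
The first factor is locally constant on $\A_E^*$, and $\tilde\rho$ is trivial on
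$E^*$ and on $\A_\Q^*$. So $\tilde\rho$ is a Hecke character of type $(j,-j)$,
unramified outside $p$, with realisation $\rho\circ\lambda$. The character
$$\chi_\rho=\chi\tilde\rho$$
is therefore self-dual of type $(a+j,1-a-j)$, and its conductor divides some
$p^n\ff$. Its realisation is the value of $\bchi$ at $\rho$.

\subsection{Signs}

\begin{prop}\label{signs}
If $\rho$ has weight $1-a$, then $\chi_\rho$ has type $(1,0)$ and sign $-1$.
If $\rho$ has weight $-a$, then $\chi_\rho$ has type $(0,1)$ and sign $+1$.
\end{prop}

\begin{proof}
The sign of a self-dual character $\xi$ is the product of the local root numbers
of $\xi^u$. We compute these with the additive character obtained by composing the
trace with the character of $\A_\Q/\Q$ which is $e^{2\pi ix}$ on $\R$. We use two
standard formulas \cite[\S3]{Ta}. The root number of $(z/|z|)^k$ on $\C^*$ is
$i^{|k|}$. For a unitary character $\mu$ of $\Q_\ell^*$, the root numbers of $\mu$
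and $\mu^{-1}$ have product $\mu(-1)$.

Let $\rho$ have weight $j\in\{1-a,-a\}$. We compare $\chi_\rho$ with $\chi$, place
by place.
\begin{itemize}
\item At infinity, the root number is $i^{2a-1}$ for $\chi$ and $i$ for
$\chi_\rho$. The ratio is $(-1)^{1-a}$.
\item Let $w$ be the only place above a prime $\ell$. Then $\lambda$ kills
$\Q_\ell^*\OO_{E_w}^*$, which has finite index in $E_w^*$, so it kills $E_w^*$.
Thus $\tilde\rho_w=1$ and the ratio is $1$.
\item Let $\ell=w\bar w$ be split. For $\xi$ self-dual we have
$\xi^u_{\bar w}=(\xi^u_w)^{-1}$, so these two places together contribute
$\xi_w(-1)$. The ratio is thus $\tilde\rho_w(-1)$. Since $\lambda$ kills elements
of finite order, this is $1$ if $\ell\neq p$, and $(-1)^j$ if $\ell=p$.
\end{itemize}
Hence $\eps(\chi_\rho)=(-1)^{1-a+j}\eps(\chi)$, and $\eps(\chi)=-1$ by hypothesis.
\end{proof}

\section{A mean of central values}\label{mean}

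\subsection{Notation}

Fix $\rho_0$ of weight $-a$, and put $\xi=\chi_{\rho_0}$. Let $\fn$ be the
prime-to-$p$ part of the conductor of $\xi$. In this section all ideals are
integral and prime to $p\fn$. An ideal is \emph{primitive} if no integer $m>1$
divides it. Every ideal is uniquely of the form $m\fb$, with $m\geq1$ and $\fb$
primitive.

The letter $q$ denotes a power of $p$ such that $q\geq4$ and such that
$\xi_{v_1}$ and $\xi_{v_2}$ are trivial on $1+q\Z_p$. Recall that $\log$ maps
$1+q\Z_p$ isomorphically onto $q\Z_p$. Its kernel on $\Z_p^*$ is the group of
roots of unity, of order at most $p$.

\subsection{Counting primitive ideals}

Let $B_q$ be the set of primitive ideals $\fb\neq\OO_E$ such that
$\lambda(\fb)\in q\Z_p$, and let $M_q$ be the infimum of their norms.

\begin{lem}\label{count}
\leavevmode
\begin{itemize}
\item[i)] $M_q\to\infty$ as $q\to\infty$.
\item[ii)] There is a constant $C$ such that, for all $q$ and all $X>0$, at most
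$C(1+X/q)$ ideals in $B_q$ have norm $\leq X$.
\end{itemize}
\end{lem}

\begin{proof}
There are finitely many ideals of bounded norm. So for i) it is enough to show
that a primitive ideal $\fb$ with $\lambda(\fb)=0$ is equal to $\OO_E$. Write
$\fb^h=\beta\OO_E$. By \eqref{principal}, $\beta/\bar\beta$ is a root of unity, so
$\fb=\bar\fb$. The ramified primes divide $\fn$ (\S\ref{selfdual}), so none of them
divides $\fb$. Hence $\fb$ is generated by an integer, and $\fb=\OO_E$.

For ii), we may count the ideals in a single ideal class. Fix an ideal $\fc$ in the
inverse class. For each $\fb\in B_q$ of norm $\leq X$ in our class, choose a
generator $\beta$ of $\fb\fc$. Then $|\beta|^2\leq X\N\fc$, and by
\eqref{principal}
$$\log\iota(\beta/\bar\beta)\in-\lambda(\fc)+q\Z_p .$$
The units $\iota(\beta/\bar\beta)\in\Z_p^*$ therefore lie in at most $p$ residue
classes modulo $q$.

Suppose that two distinct ideals $\fb,\fb'$ give the same residue class, and put
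$\Delta=\beta\bar\beta'-\bar\beta\beta'\in\OO_E$. Then $q$ divides $\Delta$ at
$v_1$. It does so at $v_2$ as well, since $\bar\Delta=-\Delta$. Moreover
$\Delta\neq0$: otherwise $\beta/\beta'$ would be rational, and the primitive ideals
$\fb$ and $\fb'$ would be equal. So $\Delta$ is a non-zero element of $q\OO_E$, and
in $\C$ we have
$$\left|\frac{\beta}{\bar\beta}-\frac{\beta'}{\bar\beta'}\right|
=\frac{|\Delta|}{|\beta\beta'|}\geq\frac{q}{X\N\fc}.$$
The unit circle holds at most $1+2\pi X\N\fc/q$ points with this spacing. Our ideal
class thus contributes at most $p(1+2\pi X\N\fc/q)$ ideals.
\end{proof}

\subsection{Non-vanishing}

\begin{prop}\label{nonvanishing}
There are infinitely many $\rho$ of weight $-a$ such that $L(\chi_\rho,0)\neq0$.
\end{prop}

\begin{proof}
Let $Y_q$ be the set of characters of $\gamma\Z_p$ whose kernel is exactly
$pq\Z_p$. These sets are finite, non-empty and pairwise disjoint. For $\nu\in Y_q$
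we have $\xi\tilde\nu=\chi_{\rho_0\nu}$, and $\rho_0\nu$ has weight $-a$. It
therefore suffices to show that
$$S_q=\frac1{|Y_q|}\sum_{\nu\in Y_q}L(\xi\tilde\nu,0)$$
has a non-zero limit as $q\to\infty$.

Let $\nu\in Y_q$. At $v_1$ and at $v_2$, the character $\tilde\nu$ is trivial on
$1+pq\Z_p$ but not on $1+q\Z_p$. So $\xi\tilde\nu$ has conductor $pq\fn$. By
Proposition~\ref{signs} it has type $(0,1)$ and sign $+1$. Put
$A=p\sqrt{|d_E|\N\fn}/2\pi$. Hecke's functional equation says that the entire
function
$$\Phi(s)=(Aq)^s\,\Gamma(s+1)\,L(\xi\tilde\nu,s),$$
which decreases rapidly in vertical strips, is even. Integrate $\Phi(s)/s$ along
the lines $\mathrm{Re}\,s=\pm1$. As $\Gamma(s+1)/s=\Gamma(s)$ is the Mellin
transform of $e^{-x}$, we obtain
$$L(\xi\tilde\nu,0)=\frac{2}{2\pi i}\int_{\mathrm{Re}\,s=1}\Phi(s)\frac{ds}{s}
=2\sum_{\fa}\xi(\fa)\tilde\nu(\fa)\,e^{-\N\fa/Aq}.$$
The series converges absolutely. Write $\fa=m\fb$ with $\fb$ primitive. Since
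$\tilde\nu(m\OO_E)=1$, formula \eqref{values} gives
\begin{equation}\label{afe}
L(\xi\tilde\nu,0)=2\sum_{\fb\ \rm primitive}\xi(\fb)\tilde\nu(\fb)\,
W\Big(\frac{\N\fb}{Aq}\Big),
\qquad W(x)=\sum_{m\geq1}\frac{\eta'(m)}{m}\,e^{-m^2x}.
\end{equation}
Here $\eta'(m)=\eta(m)$ if $m$ is prime to $p\fn$, and $\eta'(m)=0$ otherwise.

The Dirichlet character $\eta'$ is not principal, so its sums over intervals are
bounded by a constant $C'$. For $x\geq0$ the sequence $e^{-m^2x}/m$ decreases to
$0$. By partial summation, the sum of the terms of $W(x)$ with $m\geq m_0$ has
absolute value at most $C'e^{-m_0^2x}/m_0$. Hence $|W(x)|\leq C'e^{-x}$, and $W$ is
continuous on $[0,\infty)$. By Dirichlet's theorem, $W(0)=L(\eta',1)\neq0$.

We now average \eqref{afe} over $Y_q$. The ideal $\fb=\OO_E$ contributes
$2W(1/Aq)$. The set $Y_q$ is stable under multiplication by the characters of
$\gamma\Z_p/q\Z_p$. So the mean of $\tilde\nu(\fb)=\iota^{-1}\nu(\lambda(\fb))$ is
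zero unless $\lambda(\fb)\in q\Z_p$, and in any case it has absolute value at most
$1$. Using \eqref{values}, we get
\begin{align*}
\big|S_q-2W(1/Aq)\big|
&\leq 2C'M_q^{-1/2}\sum_{\fb\in B_q}e^{-\N\fb/Aq}\\
&\leq 2CC'M_q^{-1/2}\sum_{k\geq1}(1+kA)\,e^{1-k}.
\end{align*}
For the second line, group the ideals with $(k-1)Aq<\N\fb\leq kAq$ and apply
Lemma~\ref{count}~ii). The last series converges and does not depend on $q$. By
Lemma~\ref{count}~i), $S_q$ tends to $2L(\eta',1)\neq0$.
\end{proof}

\section{Construction of the extension}\label{extension}

\subsection{A cocycle which vanishes at $v_2$}

Let $z:G_E\to\Lambda$ be a continuous cocycle representing the class $z(\bchi)$ of
\S\ref{classes}, so that $z(gg')=z(g)+\bchi(g)z(g')$. We saw in the proof of
Lemma~\ref{local} that $\chi_p$ is non-trivial on $D_{v_2}$. Choose
$\sigma\in D_{v_2}$ with $\chi_p(\sigma)\neq1$, and put
$$c(g)=(\bchi(\sigma)-1)\,z(g)-(\bchi(g)-1)\,z(\sigma).$$
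This is a continuous cocycle, and its class is $(\bchi(\sigma)-1)\,z(\bchi)$.

\begin{lem}\label{cocycle}
The cocycle $c$ vanishes identically on $D_{v_2}$, but not on $G_E$.
\end{lem}

\begin{proof}
Write $\bchi_\rho$, $z_\rho$, $c_\rho$ for the values of $\bchi$, $z$, $c$ at
$\rho$. By \S\ref{classes}, $z_\rho$ represents the class $z(\bchi_\rho)$. If
$\rho$ has a weight, $\bchi_\rho$ is the realisation of $\chi_\rho$.

Let $\rho$ have weight $1-a$. By Proposition~\ref{signs}, $\chi_\rho$ has type
$(1,0)$ and $L(\chi_\rho,0)=0$. By Corollary~\ref{rec}~ii), there is $b\in\Qpb$
such that $z_\rho(g)=(\bchi_\rho(g)-1)b$ for all $g\in D_{v_2}$. Substituting this
in the definition of $c$ gives $c_\rho(g)=0$ for $g\in D_{v_2}$. So for each such
$g$ the power series $c(g)$ has infinitely many zeros, and is zero.

The series $\bchi(\sigma)-1$ has non-zero constant term, hence finitely many zeros.
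By Proposition~\ref{nonvanishing}, there is $\rho$ of weight $-a$ with
$\bchi_\rho(\sigma)\neq1$ and $L(\chi_\rho,0)\neq0$. By Corollary~\ref{rec}~i), the
class of $z_\rho$ is non-zero. The class of $c_\rho$ is then non-zero too, so
$c\neq0$.
\end{proof}

\subsection{End of the proof}

Since $c\neq0$, there is a largest integer $n\geq0$ such that $T^n$ divides $c(g)$
for every $g\in G_E$. Multiplication by $T^n$ is a $G_E$-equivariant homeomorphism
from $\Lambda$ onto $T^n\Lambda$, so $T^{-n}c$ is again a continuous cocycle.
Setting $T=0$ in it, we obtain a continuous cocycle
$$c_0:G_E\longrightarrow K(\chi_p).$$
It is non-zero by the choice of $n$, and it vanishes on $D_{v_2}$ by
Lemma~\ref{cocycle}.

Suppose that $c_0(g)=(\chi_p(g)-1)b$ for some $b\in K$ and all $g$. Taking
$g=\sigma$ gives $b=0$, and so $c_0=0$, which is false. The class of $c_0$ in
$H^1(E,\chi_p)$ is therefore non-zero.

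This class is trivial at $v_2$. It is trivial at every finite place not dividing
$p$, by Lemma~\ref{local}~i). It is crystalline at $v_1$ by Lemma~\ref{local}~ii),
because $a\geq1$. So it is a non-zero element of $H^1_f(E,\chi_p)$. Equivalently,
$$g\longmapsto\begin{pmatrix}\chi_p(g)&c_0(g)\\0&1\end{pmatrix}$$
is a non-split extension of $1$ by $\chi_p$ with good reduction at every place.
Theorem~\ref{main} follows. \qed

\end{document}
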